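\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Newton's theorem and the maximal Riesz transform]{Newton's shell theorem and the dimension-free $L^p$ estimate for the maximal Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu, Melentijevi\'c and Zhu that
$\|R_j^*f\|_{L^p}\leq(2+1/\sqrt2)^{2/p}\|R_jf\|_{L^p}$ for $p\geq2$ and $d\geq2$. The proof yields the stronger inequality
$$\|R_j^*f\|_{L^p}\leq 2^{2/p}\|R_jf\|_{L^p},\qquad 2\leq p<\infty,\quad d\geq1.$$
It consists of two applications of Newton's shell theorem in $\R^{d+1}$ and the expansion of a square. No special functions, square functions, interpolation or earlier maximal theorems are used. The contractivity $\|R_j^tf\|_{L^p}\leq\|R_jf\|_{L^p}$, $1<p<\infty$, is obtained along the way. In an appendix we show that the best constant in the maximal inequality is $p/(p-1)$ for all $p\geq2$ and $d\geq1$.
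\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}
In what follows $d\geq1$ and $1\leq j\leq d$. Convolutions, $L^p$ norms and the pairing $\langle f,g\rangle=\int fg$ are taken on $\R^d$, and $p'=p/(p-1)$. Points of $\R^{d+1}$ are written $X=(X_0,X')$ with $X'=(X_1,\dots,X_d)$, and $\R^d$ is identified with the hyperplane $\{X_0=0\}$. The letter $\sigma$ stands for the uniform probability measure on the unit sphere $\Sp\subset\R^{d+1}$.

\subsection{The maximal truncated Riesz transform}
Consider the vector field $K=(K_0,\dots,K_d)$ on $\R^{d+1}$ given by
$$K(X)=c_d\frac{X}{|X|^{d+1}},\qquad c_d=\frac{\Gamma(\frac{d+1}{2})}{\pi^{\frac{d+1}{2}}}.$$
For $f\in L^p(\R^d)$, $1<p<\infty$, the {\it truncated Riesz transform} and the {\it maximal truncated Riesz transform} are
$$R_j^tf(x)=\int_{\{y\in\R^d:\,|y|>t\}}K_j(y)f(x-y)\dd y,\qquad R_j^*f(x)=\sup_{t>0}|R_j^tf(x)|.$$
By H\"older's inequality the integral converges absolutely for every $x$, and it is continuous in $t>0$. The {\it Riesz transform} is $R_jf=\lim_{t\to0}R_j^tf$ for Schwartz functions $f$. It has the multiplier $-i\xi_j/|\xi|$ and extends to a bounded operator on $L^p$; see \cite[Chapters II and III]{St}.

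\subsection{Known norm estimates}
Mateu and Verdera \cite{MV} proved that $\|R_j^*f\|_{L^p}\leq C_{p,d}\|R_jf\|_{L^p}$ for $1<p<\infty$. Kucharski and Wr\'obel \cite{KW} removed the dependence on $d$ for $p=2$, with the constant $2\cdot10^8$. With Zienkiewicz \cite{KWZ} they obtained dimension-free bounds for all $1<p<\infty$ and for Riesz transforms of every order. A small explicit constant is due to Liu, Melentijevi\'c and Zhu \cite{LMZ}, whose main theorem is
\begin{equation}\label{eq-LMZ}
\|R_j^*f\|_{L^p}\leq\Big(2+\frac1{\sqrt2}\Big)^{2/p}\|R_jf\|_{L^p},\qquad 2\leq p<\infty,\quad d\geq2.
\end{equation}
They start from the factorization $R_j^t=M^tR_j$ of \cite{KW}, in which the multiplier of $M^t$ is an integral of a Bessel function. Fourier inversion shows that the kernel of $M^t$ is a positive hypergeometric function. A maximal estimate of Auscher and Carro \cite{AC}, a square function and interpolation then lead to \eqref{eq-LMZ}.

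Two further proofs of dimension-free bounds appeared in 2026. Kucharski and Kwa\'snicki \cite{KK} shortened the proof of the theorem of \cite{KWZ}. For first order transforms they use the hypergeometric formula for the kernel (see also \cite{KKW}), apply the dimension-free spherical maximal theorem in high dimensions, and treat low dimensions separately. Cao, Liu, Si and Yan \cite{CLSY} pass through a maximal operator with a logarithmic kernel, and they also rely on spherical means. Both papers cover all $1<p<\infty$, with unspecified constants.

\subsection{The operators $M^t$ and $M^*$}
We define $M^t$ by a kernel rather than by a multiplier. For $t>0$ put
\begin{equation}\label{eq-phi}
\varphi_t(x)=\int_{\Sp}|K_0(x+t\omega)|\dd\sigma(\omega),\qquad x\in\R^d,
\end{equation}
and
$$M^tg=\varphi_t*g,\qquad M^*g=\sup_{t\in\mathbb{Q},\ t>0}|M^tg|.$$
Rational $t$ suffice for our purposes, because $R_j^tf(x)$ is continuous in $t$.

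\subsection{Motivation}
Up to a constant, $K$ is the Newtonian field of a point mass in $\R^{d+1}$. If the mass is spread over a sphere of radius $t$, the field vanishes inside the sphere and is unchanged outside. Thus truncating $K$ is the same as averaging it. For the horizontal components $K_j$ this gives the factorization of $R_j^t$, with a kernel that is visibly a probability density. For the vertical component $K_0$ it gives the inequality $\varphi_s*\varphi_t\leq\varphi_s+\varphi_t$, from which the maximal estimate follows by expanding a square.

The last step is the classical linearization, or $TT^*$, method of Kolmogorov, Seliverstov and Plessner; see \cite[Chapter XIII]{Zy} and \cite{St61}. Comparing truncated singular integrals with conjugate Poisson integrals is also classical. The first step has a precedent in \cite{MV}, where the truncated Beurling transform is written as an average of the Beurling transform over a disc. To our knowledge, the representation \eqref{eq-phi} and Theorem \ref{thm-conv} below are new.

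\subsection{Main results}

\begin{theorem}\label{thm-kernel}
The function $\varphi_t$ is even and non-negative, and $\|\varphi_t\|_{L^1}=1$. If $f\in L^p(\R^d)$, $1<p<\infty$, and $t>0$, then almost everywhere
$$R_j^tf=M^t(R_jf)\qquad\text{and}\qquad R_j^*f=M^*(R_jf).$$
\end{theorem}

So $\varphi_t$ is the kernel computed in \cite{LMZ}. Its closed form will not be needed.

\begin{theorem}\label{thm-conv}
For all $s,t>0$ we have $\varphi_s*\varphi_t\leq\varphi_s+\varphi_t$ almost everywhere.
\end{theorem}

Theorem \ref{thm-kernel} alone recovers the result of \cite{LMZ} on a single truncation.

\begin{corollary}\label{cor-contr}
If $1<p<\infty$ and $t>0$, then $\|R_j^tf\|_{L^p}\leq\|R_jf\|_{L^p}$ for all $f\in L^p(\R^d)$, and $\|R_j^t\|_{L^p\to L^p}=\|R_j\|_{L^p\to L^p}$.
\end{corollary}

By \cite{IM}, the latter norm equals $\cot\frac{\pi}{2\max\{p,p'\}}$. The two theorems together give our main result, which contains \eqref{eq-LMZ}.

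\begin{theorem}\label{thm-main}
Let $d\geq1$ and $2\leq p<\infty$. Every $f\in L^p(\R^d)$ satisfies
$$\|R_j^*f\|_{L^p}\leq2^{2/p}\|R_jf\|_{L^p}.$$
\end{theorem}

These statements are proved in Section \ref{sec-3}. The following supplement is not used in their proofs and is left to the Appendix.

\begin{theorem}\label{thm-sharp}
Let $d\geq1$ and $2\leq p<\infty$. The smallest $C$ such that $\|R_j^*f\|_{L^p}\leq C\|R_jf\|_{L^p}$ for all $f\in L^p(\R^d)$ is $C=p/(p-1)$. In particular, the maximal truncated Hilbert transform has norm $2$ on $L^2(\R)$.
\end{theorem}

Like \cite{LMZ}, we do not treat the maximal inequality for $1<p<2$ or for higher order transforms; for these see \cite{KWZ,KK}.

\section{Preliminaries}\label{sec-2}
We need the textbook properties of the Poisson kernel, and Newton's theorem.

\subsection{Poisson kernels}
For $A\in\R^{d+1}$ with $A_0\neq0$ let
$$P_A(x)=|K_0(x+A)|=\frac{c_d|A_0|}{(A_0^2+|x+A'|^2)^{\frac{d+1}{2}}},\qquad x\in\R^d.$$
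This is a translate of the Poisson kernel at height $|A_0|$. The Poisson kernels have integral one and form a semigroup, so
\begin{equation}\label{eq-P}
\int_{\R^d}P_A\dd x=1,\qquad P_A*P_B=P_{A+B}\quad\text{if }A_0B_0>0.
\end{equation}
Likewise $K_j(\cdot+A)$ is the same translate of the $j$th conjugate Poisson kernel. The conjugate Poisson integral of $f$ is the Poisson integral of $R_jf$, so for Schwartz $f$
\begin{equation}\label{eq-Q}
K_j(\cdot+A)*f=P_A*R_jf.
\end{equation}
Both formulas express the fact that the Poisson and conjugate Poisson kernels at height $h$ have the Fourier transforms $e^{-2\pi h|\xi|}$ and $-i\xi_j|\xi|^{-1}e^{-2\pi h|\xi|}$; see \cite[Chapter III, \S2]{St} and \cite[Chapter VI, \S4]{SW}.

\subsection{Newton's shell theorem}
For $t>0$ and $X\in\R^{d+1}$,
\begin{equation}\label{eq-N}
\int_{\Sp}K(X+t\omega)\dd\sigma(\omega)=
\begin{cases}
K(X),&|X|>t,\\
0,&|X|<t.
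\end{cases}
\end{equation}
We recall the reason. We have $K=\nabla V$, where $V$ is radial and harmonic off the origin: it is a multiple of $|X|^{1-d}$, or of $\log|X|$ if $d=1$. The first case is therefore the mean value property. In the ball $|X|<t$ the function $\int V(X+t\omega)\dd\sigma(\omega)$ is radial and harmonic, hence constant, and this gives the second case.

\section{Proofs of the main results}\label{sec-3}

\subsection{Proof of Theorem \ref{thm-kernel}}
By definition $\varphi_t=\int P_{t\omega}\dd\sigma(\omega)$ is an average of probability densities. The substitution $\omega\mapsto-\omega$ in \eqref{eq-phi} shows that it is even. If $f$ is a Schwartz function, then \eqref{eq-N} and \eqref{eq-Q} give
$$R_j^tf=\int_{\Sp}K_j(\cdot+t\omega)*f\dd\sigma(\omega)=\int_{\Sp}P_{t\omega}*R_jf\dd\sigma(\omega)=\varphi_t*R_jf.$$
Fubini's theorem applies in the last equality because $R_jf$ is bounded. It applies in the first because
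$$|K_j(y+t\omega)|\leq c_d\,|t\omega_0|^{-\frac12}\,|y+t\omega'|^{\frac12-d},$$
where $|\omega_0|^{-1/2}$ is $\sigma$-integrable and $|\cdot|^{1/2-d}*|f|$ is bounded.

Given $f\in L^p$, take Schwartz functions $f_n\to f$ in $L^p$. Then $R_j^tf_n\to R_j^tf$ pointwise by H\"older's inequality, and $M^tR_jf_n\to M^tR_jf$ in $L^p$. Hence $R_j^tf=M^tR_jf$ almost everywhere. The second identity follows on taking the supremum over rational $t$.
\qed

\subsection{Proof of Theorem \ref{thm-conv}}
The kernel $P_{t\eta}$ does not change when $\eta_0$ changes sign. Hence, by \eqref{eq-P},
\begin{align*}
\varphi_s*\varphi_t(x)&=2\iint_{\{\omega_0\eta_0>0\}}P_{s\omega+t\eta}(x)\dd\sigma(\omega)\dd\sigma(\eta)\\
&=\iint_{\Sp\times\Sp}(\sgn\omega_0+\sgn\eta_0)\,K_0(x+s\omega+t\eta)\dd\sigma(\omega)\dd\sigma(\eta).
\end{align*}
Indeed, the last integrand is $2|K_0(x+s\omega+t\eta)|$ if the two signs agree, and $0$ if they are opposite.

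Since $\int_{\R^d}|K_0(x+A)|\dd x\leq1$ for every $A$, the function $K_0(x+s\omega+t\eta)$ is integrable on $\Sp\times\Sp$ for almost every $x$. Fix such an $x\neq0$ and split the integral into two terms. In the term with $\sgn\omega_0$, integrate first in $\eta$. As $|x+s\omega|\neq t$ for almost every $\omega$, formula \eqref{eq-N} shows that this term equals
$$\int_{\{\omega:\,|x+s\omega|>t\}}(\sgn\omega_0)\,K_0(x+s\omega)\dd\sigma(\omega)\leq\varphi_s(x).$$
By symmetry, the term with $\sgn\eta_0$ is at most $\varphi_t(x)$.
\qed

\subsection{Proof of Corollary \ref{cor-contr}}
We argue as in \cite{LMZ}, where the lower bound is credited to an idea of Laeng. Theorem \ref{thm-kernel} and Young's inequality give $\|R_j^tf\|_{L^p}\leq\|R_jf\|_{L^p}$. By dilation, $\|R_j^t\|_{L^p\to L^p}$ is independent of $t$. Letting $t\to0$ for Schwartz $f$ and using Fatou's lemma, we see that it is at least $\|R_j\|_{L^p\to L^p}$.
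\qed

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}
By Theorem \ref{thm-kernel} and monotone convergence, it suffices to prove
\begin{equation}\label{eq-goal}
\Big\|\max_{1\leq k\leq N}M_kg\Big\|_{L^p}\leq2^{2/p}\|g\|_{L^p},\qquad 0\leq g\in L^p,
\end{equation}
where $M_k=M^{t_k}$ and $t_1,\dots,t_N>0$ are arbitrary. Partition $\R^d$ into measurable sets $E_1,\dots,E_N$ such that $G:=\max_kM_kg$ equals $M_kg$ on $E_k$. For $h\geq0$ put
$$h_k=h\chi_{E_k},\qquad Sh=\sum_kM_kh_k.$$
The operators $M_k$ are symmetric, so
\begin{equation}\label{eq-dual}
\langle G,h\rangle=\langle g,Sh\rangle.
\end{equation}
If $0\leq h\in L^2$, then $Sh\in L^2$, and Theorem \ref{thm-conv} gives
\begin{equation}\label{eq-square}
\|Sh\|_{L^2}^2=\sum_{k,l}\langle M_kM_lh_l,h_k\rangle\leq\sum_{k,l}\langle(M_k+M_l)h_l,h_k\rangle=2\langle Sh,h\rangle.
\end{equation}
Thus $\|Sh\|_{L^2}\leq2\|h\|_{L^2}$. When $p=2$, the choice $h=G$ in \eqref{eq-dual} yields $\|G\|_{L^2}\leq2\|g\|_{L^2}$, which is \eqref{eq-goal}.

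When $p>2$, Jensen's inequality gives $(M_kg)^{p/2}\leq M_k(g^{p/2})$. The case $p=2$, applied to $g^{p/2}$, then shows that $\|G\|_{L^p}^p\leq4\|g\|_{L^p}^p$.
\qed

\begin{remark}
The endpoint $p=\infty$ is contained in Theorem \ref{thm-kernel}: if $f\in L^r(\R^d)$ for some $1<r<\infty$, then $\|R_j^*f\|_{L^\infty}\leq\|R_jf\|_{L^\infty}$.
\end{remark}

\section{Appendix}\label{sec-4}

\subsection{The upper bound in Theorem \ref{thm-sharp}}
The case $p=2$ is in Theorem \ref{thm-main}, so let $p>2$ and $q=p'\in(1,2)$. We keep the notation of Section \ref{sec-main}, and deduce from \eqref{eq-square} an analogue of the Garsia--Neveu convexity inequality for martingales (see \cite{Ga}).

Let $0\leq h\in L^1\cap L^\infty$ and $u=Sh$, so that $u\in L^1\cap L^\infty$. For $\lambda>0$ put
$$\Phi_\lambda(v)=\int_0^v\min\{r,\lambda\}\dd r,\qquad a=h\chi_{\{u\leq\lambda\}},\qquad b=h\chi_{\{u>\lambda\}}.$$
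We have $u=Sa+Sb$, $\Phi_\lambda(v)\leq v^2/2$ and $\Phi_\lambda'\leq\lambda$. Therefore $\Phi_\lambda(u)\leq\frac12(Sa)^2+\lambda Sb$. Using \eqref{eq-square}, the identity $\int Sb=\int b$, and then $Sa\leq u$, we obtain
$$\int_{\R^d}\Phi_\lambda(u)\dd x\leq\langle Sa,a\rangle+\lambda\int_{\R^d}b\dd x\leq\int_{\R^d}h\min\{u,\lambda\}\dd x.$$
Integrate this against $\lambda^{q-3}\dd\lambda$ over $(0,\infty)$. With $\kappa=\frac1{q-1}+\frac1{2-q}$ we have
$$\int_0^\infty\min\{v,\lambda\}\lambda^{q-3}\dd\lambda=\kappa v^{q-1},\qquad\int_0^\infty\Phi_\lambda(v)\lambda^{q-3}\dd\lambda=\frac{\kappa}{q}v^q,$$
and so
$$\|u\|_{L^q}^q\leq q\langle h,u^{q-1}\rangle\leq q\|h\|_{L^q}\|u\|_{L^q}^{q-1}.$$
Hence $\|Sh\|_{L^q}\leq q\|h\|_{L^q}$. By \eqref{eq-dual} and duality, $\|G\|_{L^p}\leq q\|g\|_{L^p}$. It follows that $\|M^*\|_{L^p\to L^p}\leq p'$, and Theorem \ref{thm-kernel} gives $C\leq p'$.
\qed

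\subsection{The lower bound in Theorem \ref{thm-sharp}}
The range of $R_j$ contains every $g$ whose Fourier transform is smooth and compactly supported in $\{\xi_j\neq0\}$. For $2\leq p<\infty$ these functions are dense in $L^p$, by the Hausdorff--Young inequality. Since $M^*$ is sublinear and bounded, Theorem \ref{thm-kernel} shows that the smallest $C$ equals $\|M^*\|_{L^p\to L^p}$.

To bound this norm from below we repeat an argument of Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite[Section 3]{CHMNW}, given there for semigroups. Equip $\{-1,1\}^N$ with the uniform probability measure. For a function $F(\theta)=\sum_{I\subset\{1,\dots,N\}}c_I\prod_{i\in I}\theta_i$ on this set, let $F_n$ be the part of the sum with $I\subset\{1,\dots,n\}$. We use the sharpness of Doob's inequality for dyadic martingales (see \cite{Me} or \cite[Proposition 2.2]{CHMNW}):
\begin{equation}\label{eq-Doob}
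\sup_{N\geq1}\ \sup_{F\neq0}\ \frac{\|\max_{0\leq n\leq N}|F_n|\|_p}{\|F\|_p}=p'.
\end{equation}

Let $Q=[0,1]^d$ and $r_m(x)=\sgn\sin(2^m\pi x_1)$. If $w$ is bounded and supported in $Q$, then:
\begin{itemize}
\item[(i)] $M^tw\to w$ in $L^p$ as $t\to0$, because $\varphi_t=t^{-d}\varphi_1(\cdot/t)$ is an approximate identity.
\item[(ii)] For fixed $t$, $M^t(wr_m)\to0$ in $L^p$ as $m\to\infty$. Indeed, the convergence holds pointwise because $r_m\to0$ weak-$*$ in $L^\infty$, and it is dominated by $M^t|w|$.
\end{itemize}
Fix $N$, $F$ and $\varepsilon>0$. We choose rational numbers $t_n>0$ and integers $1\leq m_1<\dots<m_N$ in the order $t_0,m_1,t_1,\dots,m_N,t_N$, and write $w_I=\chi_Q\prod_{i\in I}r_{m_i}$. By (ii), take $m_n$ so large that $\|M^{t_k}w_I\|_{L^p}<\varepsilon$ whenever $k<n=\max I$. By (i), take $t_n$ so small that $\|M^{t_n}w_I-w_I\|_{L^p}<\varepsilon$ whenever $I\subset\{1,\dots,n\}$.

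Put $g=\sum_Ic_Iw_I$. For each $n$, the function $M^{t_n}g$ differs from $\chi_QF_n(r_{m_1},\dots,r_{m_N})$ by at most $\varepsilon\sum_I|c_I|$ in $L^p$. The $r_{m_i}$ are independent symmetric signs on $Q$, so $\|g\|_{L^p}=\|F\|_p$ and
$$\|M^*g\|_{L^p}\geq\Big\|\max_{0\leq n\leq N}|F_n|\Big\|_p-(N+1)\varepsilon\sum_I|c_I|.$$
Letting $\varepsilon\to0$ and using \eqref{eq-Doob}, we get $\|M^*\|_{L^p\to L^p}\geq p'$. The last assertion of Theorem \ref{thm-sharp} follows because the Hilbert transform is an isometry of $L^2(\R)$.
\qed

\end{document}
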